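# The Effective Action of Quantum Liouville Theory without Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1PI effective action of Liouville field theory is determined at low momenta for every matter central charge $c<1$ and every closed surface. The ultraviolet cutoff is removed, and neither a truncation nor a loop expansion is used. We prove that the effective action is the classical Liouville action with central charge $26-c$ and a renormalized cosmological constant, followed by an asymptotic series of local curvature invariants. This establishes a conjecture of Reuter and Wetterich. The $R^2$ correction has a strictly negative coefficient, so the classical form is not exact. The kinetic coefficient of the inverse propagator decreases monotonically with the momentum, from $26-c$ to $25-c$.

## 1 Introduction

The functional integral of quantum Liouville theory has been constructed on closed surfaces [1], and the correlation functions of its vertex operators have been computed [2]. Much less is known about the effective action $\Gamma$, which generates the 1PI functions of the Liouville field itself and involves sources spread over the whole surface. It is an old observation that the effective potential should remain an exponential [3].

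Reuter and Wetterich [4] went further by solving a truncation of the flow equation [5] for the effective average action. They found a trajectory joining the central charges $25-c$ and $26-c$. They conjectured that at low momenta $\Gamma$ equals, or closely resembles, the classical Liouville action with a renormalized mass parameter. A later study with a fixed cutoff and a two-derivative ansatz [6] argued that the kinetic term keeps its bare coefficient, and expected higher derivative terms to be absent.

In this paper we decide these questions for the continuum theory. To state the result we first recall its definition. Let
$$
6Q^2=25-c,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad 0<\gamma<2 . \tag{1.1}
$$
Let $(\Sigma,g)$ be a closed connected surface with area $V$, curvature scalar $R$ and distance $d$. Integrals contain the area element, and $\chi(f)=\int\chi f$. The quantum field is $\chi=\chi_0+X$, where $\chi_0$ is constant and $X$ has zero average. We write $P_a$ for the Gaussian law of $X$ with inverse covariance $a-\Delta/2\pi$. The measure, including the kinetic term, is
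$$
\mathcal D\chi=\frac1{2\pi}\Big(\frac{V}{\det{}'(-\Delta)}\Big)^{1/2}d\chi_0\,P_0(dX), \tag{1.2}
$$
with the zeta-regularized determinant.

Let $K_\epsilon$ be an averaging operator whose kernel $k_\epsilon(x,y)$ is a fixed smooth nonnegative function of $d(x,y)^2/\epsilon^2$, supported in $d\le\epsilon$ and normalized to $K_\epsilon1=1$. The renormalized exponential and square of the field are the limits
$$
M=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma K_\epsilon\chi},\qquad Y=\lim_{\epsilon\to0}\big[(K_\epsilon\chi)^2+\ln\epsilon\big]. \tag{1.3}
$$
The first is a random measure, the Gaussian multiplicative chaos [7]. We define
$$
e^{W[J;g]}=\int\mathcal D\chi\;e^{\chi(J-QR/4\pi)-M(1)},\qquad
\Gamma[\phi;g]=\sup_{J\ \rm smooth}\Big\{Q\!\int\! J\phi-W[J;g]\Big\}. \tag{1.4}
$$
The field $\phi=\langle\chi\rangle/Q$ is normalized as in [4], and the bare couplings are the initial values found there, $3\kappa_\Lambda^2=6Q^2$ and $2\alpha_\Lambda\kappa_\Lambda=\gamma Q$. The bare cosmological constant is one. Other positive values are reached by a constant shift of $\chi$.

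Low momenta correspond to large, slowly varying geometries. We say that a metric has *size $L$* if it equals $L^2h$, where $h$ ranges over a family with fixed bounds on the diameter, the inverse injectivity radius, the curvature and each of its covariant derivatives. An *invariant of order $2j$* is a linear combination of complete contractions of $R$ and its covariant derivatives that contains $2j$ derivatives of the metric.

**Main result.** *For every $c<1$ there are constants $\lambda>0$ and $b$, and invariants $\mathcal P_j$ of order $2j$, all independent of the surface, with the following property. If $\tilde g=e^{2\phi}g$ has size $L$, then for every $N\ge1$*
$$
\Gamma[\phi;g]=\frac{26-c}{24\pi}\int\big(|\nabla\phi|^2+R\phi\big)+\lambda\int e^{2\phi}+b\int R
+\sum_{j=2}^N\int e^{2\phi}\,\mathcal P_j(\tilde g)+O(L^{-2N}). \tag{1.5}
$$
*One may take $\mathcal P_2=\beta R^2$, and*
$$
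\lambda\beta\le-\frac1{1152\,\pi^2\gamma^2}. \tag{1.6}
$$

The first two terms of (1.5) are the classical Liouville action, and the third is topological. The $j$-th term of the sum is $O(L^{2-2j})$. Thus the low momentum conjecture of [4] holds, while exact equality with the classical action fails for every $c<1$. Three comments are in order.

i) The Weyl Ward identity does not imply (1.5). It allows an additional multiple of the nonlocal Polyakov action of $\tilde g$, which would change the kinetic coefficient. We have to prove that no such term is generated.

ii) We do so by integrating the exact flow with respect to a mass-like cutoff. The difficulty lies at the massless end, where the second derivative of the potential has no positive lower bound. We compare different surfaces by driving their Langevin equations with the same noise. This device was used for gradient models by Funaki and Spohn, and a related coupling for the exponential interaction with a bare mass by Gubinelli, Hofmanová and Rana [8].

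iii) The closest analogue of (1.5) concerns the Coulomb gas, which corresponds formally to imaginary $\gamma$. There a split into an anomaly and a local remainder was proposed and studied perturbatively [9], and expansions have been proved in the determinantal case [10]. For real $\gamma$, small deviation bounds for the chaos [11] control the order of magnitude of $W$ at large sources. They do not resolve the terms of order one on which the central charge depends. For the related sinh-Gordon model a mass gap has recently been proved for $\gamma<\sqrt2$ [12].

The paper is arranged as follows. Section 2 contains the Ward identity and a bound on the Legendre transform. In section 3 we set up the flow and compute its initial value. Section 4 provides bounds along the flow, which are used in section 5 to prove locality. We derive (1.5) in section 6. Section 7 treats the momentum dependence of the propagator and proves (1.6), and section 8 contains our conclusions.

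## 2 Ward Identity and Legendre Transform

Let $g'=e^{2\sigma}g$. The measure $d\chi_0\,P_0$ is unchanged, $M$ is multiplied by $e^{\gamma Q\sigma}$, and by Polyakov's formula the prefactor in (1.2) is multiplied by $\exp\frac1{24\pi}\int(|\nabla\sigma|^2+R\sigma)$. The shift $\chi\to\chi-Q\sigma$ restores $M$ and produces the same functional with coefficient $Q^2/4\pi$. This gives the known Weyl anomaly [1],
$$
W[e^{-2\sigma}J;g']=W[J;g]-Q\!\int\! J\sigma+\mathcal A[\sigma;g],\qquad
\mathcal A[\sigma;g]=\frac{26-c}{24\pi}\int\big(|\nabla\sigma|^2+R\sigma\big). \tag{2.1}
$$
Consequently
$$
\Gamma[\phi;g]=\mathcal A[\sigma;g]+\Gamma[\phi-\sigma;e^{2\sigma}g]. \tag{2.2}
$$
Taking $\sigma=\phi$, we see that it suffices to prove (1.5) for $\phi=0$.

We shall know the source that maximizes (1.4) only approximately, so we need a bound on the resulting error. Suppose $W[J]$ is finite, and put $u=\langle\chi\rangle$ and $m=\langle M\rangle$ in the presence of $J$. An infinitesimal shift of $\chi$ gives the field equation $-\Delta u/2\pi+\gamma m=J-QR/4\pi$.

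Now shift $\chi$ by a function $v\in C^1$ in the integral for another source $J'$, and apply Jensen's inequality in the measure with source $J$. Using the field equation, we obtain
$$
W[J']\ge W[J]+\int(J'-J)(u+v)-D(v),\qquad
D(v)=\frac1{4\pi}\int|\nabla v|^2+m\big(e^{\gamma v}-1-\gamma v\big). \tag{2.3}
$$
If $u\in C^1$ we may choose $v=Q\phi-u$. The supremum over $J'$ then yields
$$
0\le\Gamma[\phi]-Q\!\int\! J\phi+W[J]\le D(Q\phi-u). \tag{2.4}
$$

## 3 The Flow and its Initial Value

Because the metric can be varied, it will be enough to consider the source $J_g=1+QR/4\pi$. We reach it from a free massive field along the trajectory
$$
e^{z_\theta(g)}=\int\mathcal D\chi\,\exp\Big[\theta\chi(1)-\theta M(1)-\frac a2Y(1)\Big],\qquad a=1-\theta,\quad 0\le\theta\le1 . \tag{3.1}
$$
The last term is a mass-like infrared cutoff with $k^2=2\pi a$. At the endpoint, $z_1=W[J_g;g]$. Differentiating (3.1) and using $K_11=1$ gives the exact integrated flow equation
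$$
z_1=z_0+\int e(x),\qquad
e(x)=\int_0^1d\theta\,\Big\langle\big(\chi-M+\tfrac12Y\big)\big(k_1(\cdot,x)\big)\Big\rangle_\theta . \tag{3.2}
$$

The initial value is
$$
z_0=-\tfrac12\ln\det(-\Delta+2\pi)+{\rm const}\cdot V . \tag{3.3}
$$
To see this, vary $a$ in the Gaussian theory. The derivative of the logarithm of the integral is $-\frac12$ times the integrated regular part of the propagator. By the heat kernel representation it equals the derivative of $-\frac12\ln\det(-\Delta+2\pi a)$ up to a universal multiple of $V$. The normalization (1.2) makes the difference of the two functions vanish as $a\to0$.

The heat kernel expansion [13] shows that, for metrics of size $L$, (3.3) has an asymptotic expansion in integrals of invariants. It remains to prove the same for $\int e$.

Write $M=e^{\gamma\chi_0}M_X$. The probability measure belonging to (3.1) is
$$
\nu_\theta=\mathcal Z^{-1}\exp\Big[\theta V\chi_0-\theta e^{\gamma\chi_0}M_X(1)-\frac a2V\chi_0^2\Big]d\chi_0\,P_a(dX). \tag{3.4}
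$$
From now on $\langle\cdot\rangle$, $u$ and $m$ refer to $\nu_\theta$, while $E$ denotes expectation under $P_a$. The field equation reads
$$
Au+\gamma\theta m=\theta,\qquad A=a-\Delta/2\pi . \tag{3.5}
$$

## 4 Bounds along the Flow

Let $g$ have large size $L$. Constants $C$ may depend on $\gamma$ and on the bounds for $h$, but not on $L$ or $\theta$. The symbol $\mathcal L$ stands for $C(\ln L)^C$ and may change from line to line. We write $O(L^{-\infty})$ for a quantity that is $O(L^{-n})$ for every $n$.

We use four standard tools. Where necessary they are applied with a cutoff in place and carried to the limit by Fatou's lemma.

i) The heat kernel representation bounds the covariance of $P_a$ by $\ln_+(1/d)-C\le G_a\le\ln(L/d)+C$. For a measure $\mu$ put
$$
\mathcal N(\mu)=\sup_{y,\;t\le1}t^{-\alpha}\mu(B(y,t)).
$$
There are $\alpha>0$ and $p>1$ such that
$$
E\,\mathcal N(M_X)^p\le L^C,\qquad E\,M_X(B(y,r))^{-1}\le(L/r)^C\quad(r\le1). \tag{4.1}
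$$
These follow from Kahane's comparison inequality and the moment bounds for the chaos [7]. For the first, sum $E\,M_X(B(y,t))^p\le L^Ct^{(2+\gamma^2/2)p-\gamma^2p^2/2}$ over dyadic nets. The exponent exceeds 2 for $p$ slightly above 1. All negative moments of $M_X(1)$ are finite, and these statements are uniform in $\epsilon$.

ii) Hargé's inequality [14] says that if $\nu$ has a log-concave density with respect to a centered Gaussian measure, then for convex $F$
$$
\big\langle F(X-\langle X\rangle)\big\rangle_\nu\le E\,F(X). \tag{4.2}
$$
By Prékopa's theorem it applies to the law of $X$ under (3.4). For $a>0$ it also applies to the full field $\chi$.

iii) For convex $F$, with gradient $F'$ measured in the Cameron–Martin norm,
$$
\ln E\,e^{-F}\le-EF+\tfrac12E\|F'\|^2 . \tag{4.3}
$$
Indeed, the Gibbs variational principle and Talagrand's transport inequality [15] bound $-\ln Ee^{-F}$ below by the infimum of $E[F(X+v)+\frac12\|v\|^2]$ over random shifts $v$. One then uses $F(X+v)\ge F(X)+F'(X)v$.

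iv) If $\mu$ is a probability measure in a ball $B$ of radius at most $2L^{1/2}$, and $\bar v_B$ is the average of $v$ over $B$, then
$$
|\mu(v)-\bar v_B|^2\le C\ln\big[L(2+\mathcal N(\mu))\big]\int_B|\nabla v|^2 . \tag{4.4}
$$
The best constant is the energy of $\mu$ for the Neumann Green function of $B$. This energy is at most $C\ln L+C\int_0^1\min(1,\mathcal N(\mu)t^\alpha)\,dt/t$.

**Negative moments.** We claim that for measurable $0\le J\le2L^2$ and $s=\gamma^{-1}\int J$,
$$
E\big[e^{X(J)}M_X(1)^{-s}\big]\le L^{Cs}. \tag{4.5}
$$
This is a version of the bounds in [11] with the uniformity that we need.

Cover $\Sigma$ by balls $B_i$ of radius $1/L$ with bounded overlap. Split $J=\sum J_i$, with $J_i\ge0$ supported in $B_i$, and put $n_i=\int J_i\le C$. The integrand in (4.5) is at most $e^{-F}$ for the convex functional
$$
F=\gamma^{-1}\sum_i n_i\ln M_X(B_i)-X(J).
$$
By (4.1), $-EF\le Cs\ln L$.

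The derivative of $F$ in the direction $v$ is $\sum_i[n_i\mu_i(v)-\int J_iv]$, where $\mu_i$ is the normalized restriction of $M_X$ to $B_i$. In each term we may subtract $\bar v_{B_i}$ from $v$. By (4.4), the Poincaré inequality and $\int J_i^2\le2L^2n_i$, the square of that term is at most
$$
Cn_i\ln\big[L(2+\mathcal N(\mu_i))\big]\int_{B_i}|\nabla v|^2 .
$$
The logarithm has expectation $O(\ln L)$ by (4.1). Hence $E\|F'\|^2\le Cs\ln L$, and (4.3) gives (4.5).

**Global bounds.** Restrict $\chi_0$ in (3.4) to a unit interval near $-C\ln L$ and apply Jensen's inequality. This gives $\mathcal Z\ge e^{-L^2\mathcal L}$.

For $\theta\ge\frac12$ we drop the term $aV\chi_0^2/2$ and use Euler's integral, $\int d\chi_0\exp(\gamma s\chi_0-ye^{\gamma\chi_0})=\gamma^{-1}\Gamma_E(s)y^{-s}$. Then (4.5), applied to $\theta+J$, implies
$$
\langle e^{\chi(J)}\rangle\le e^{L^2\mathcal L}\qquad\text{if}\quad-\tfrac14\le J\le L^2,\quad\int|J|\le CL^2 . \tag{4.6}
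$$
In the same way the density of $X$ with respect to $P_a$ has $L^2(P_a)$ norm at most $e^{L^2\mathcal L}$. For $\theta\le\frac12$ we drop the interaction instead. The Gaussian integral over $\chi_0$ gives the same density bound, and (4.6) for $J=\pm\frac14$. Therefore, for all $\theta$ and $t\ge0$,
$$
\nu_\theta\big(|\chi_0|>\mathcal L+t\big)\le2e^{-Vt/4}. \tag{4.7}
$$

Next let $f>-1$ be smooth and put $v=\gamma^{-1}\ln(1+f)$. Shifting $\chi$ by $-v$ gives
$$
\langle e^{-\theta M(f)}\rangle=\Big\langle\exp\Big[\chi(Av)-\frac12\int vAv-\theta\int v\Big]\Big\rangle .
$$
We bound the right side by (4.2), noting that $\chi(Av)=X(Av)$ when $a=0$. With (3.5) the result is
$$
\langle e^{-\theta M(f)}\rangle\le\exp\big[-\theta\,m(\ln(1+f))\big]. \tag{4.8}
$$

These estimates give polynomial moment bounds. For $\|f_1\|_{H^{-1}}\le1$, $|f_2|\le1$ and every finite $q$,
$$
\Big\|\,\|\chi\|_{H^{-1/2}}+|\chi(f_1)|+|Y(f_2)|+\theta M(1)\Big\|_{L^q(\nu_\theta)}\le C_qL^C,\qquad
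\|M(1)\|_{L^p(\nu_\theta)}\le L^C, \tag{4.9}
$$
where the exponent $C$ does not depend on $q$.

Indeed, the zero mode is controlled by (4.7). The linear and quadratic functionals of $X$ have exponential tails on a scale $L^C$ under $P_a$. By the density bound and the Cauchy–Schwarz inequality they have such tails under $\nu_\theta$ too. For $\theta M(1)$ use (4.8) with $f=-\frac12$ and $\gamma\theta m(1)=V(\theta-a\langle\chi_0\rangle)$. This also bounds $M(1)$ for $\theta\ge\frac12$. For $\theta\le\frac12$, removing the weight $e^{-\theta M(1)}$ can only increase the moments of $M(1)$, and (4.1) applies.

**Pointwise bounds.** For $\theta\ge\frac12$ we now show that
$$
|u|\le\mathcal L,\qquad m+|\nabla u|\le e^{\mathcal L}. \tag{4.10}
$$
By (3.5), $u$ is an integrable function. In (4.6) take $J=L^2$ on the part of a unit ball where $u>0$, and $J=0$ elsewhere. Jensen's inequality bounds the integral of $u_+$ over the ball by $\mathcal L$. Since (3.5) gives $-\Delta u_+\le2\pi$, the mean value inequality yields $u\le\mathcal L$.

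To bound $m$, separate the region $\chi_0>T$:
$$
m\le e^{\gamma T}\langle M_X\rangle+e^{-VT/4}\langle Me^{V\chi_0/4}\rangle .
$$
By (4.2), $\langle M_X\rangle$ has density at most $L^Ce^{\gamma(u-\langle\chi_0\rangle)}$. In the last expectation, the insertion of $M_X$ at $x$ contributes a factor at most $L^C$ and shifts $X$ by $\gamma G_a(x,\cdot)\ge-C$. The proof of (4.6) therefore bounds its density by $e^{L^2\mathcal L}$. Choosing $T=\mathcal L$ large enough, we find
$$
m\le e^{\mathcal L+\gamma u}+e^{-L^2}. \tag{4.11}
$$

In particular $m$ is bounded and $u\in C^1$. On the open set where $u<-\mathcal L$, with $\mathcal L$ large enough, (3.5) and (4.11) give $-\Delta u>0$. The minimum principle shows that this set is empty. The bound on $\nabla u$ then follows from (3.5) by elliptic regularity.

**Typical configurations.** Fix $\delta>0$. Let $B$ be an open ball of radius $\ell\in[L^\delta,L^{1/2}]$, and suppose $a<1/\ell$. Then, outside an event of probability $O(L^{-\infty})$,
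$$
M(B)\ge2,\qquad\mathcal N(M)\le e^{\mathcal L},\qquad|\bar\chi_{2B}|\le\mathcal L . \tag{4.12}
$$
The last two bounds follow from (4.7), (4.10) and (4.2), applied to $\mathcal N(M_X)^p$ and to exponentials of $\bar X_{2B}$.

For the first, take $0\le f\le1$ supported in $B$, equal to one on $\frac12B$, with $|\Delta f|\le C\ell^{-2}$. By (3.5) and (4.10),
$$
\gamma\theta\,m(f)=\theta\int f-\int uAf\ge\ell^2/C-\mathcal L\,(1+a\ell^2).
$$
The first term dominates. So (4.8) bounds the probability of $M(f)<2$ by $Ce^{-\ell^2/C}$.

## 5 Locality

We now show that expectation values depend only on the nearby geometry, uniformly along the flow.

*Fix $\delta>0$. Let $\Sigma$ and $\Sigma'$ have sizes at most $L$ and contain isometric geodesic discs $D_\rho$ of radius $\rho\ge L^\delta$. For $f$ supported in the concentric disc $D_2$, and uniformly in $0<\theta\le1$,*
$$
\begin{aligned}
|\langle\chi(f)\rangle-\langle\chi(f)\rangle'|&\le\|f\|_{H^{-1}}\,O(L^{-\infty}),\\
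|\langle Y(f)\rangle-\langle Y(f)\rangle'|+\theta\,|m(f)-m'(f)|&\le\|f\|_{C^2}\,O(L^{-\infty}).
\end{aligned}\tag{5.1}
$$

For the proof we restore the cutoff $\epsilon$ in $M$ and write $K=K_\epsilon$. We shall let $\epsilon\to0$ with the surfaces and $\theta$ fixed, and $o(1)$ refers to this limit.

The regularized measures converge to (3.4), the negative moments of $M_X(1)$ providing uniform integrability. Hence (4.9) holds for small $\epsilon$. So does (4.12), with $M(B)\ge1$ and with $\alpha$ halved. Shifting $X$ as in section 4 also gives
$$
\langle M(x)M(y)\rangle\le C_{L,\theta}\,(d(x,y)+\epsilon)^{-\gamma^2}.
$$
The kernel of the $H^{-1}$ norm is logarithmic and $\gamma^2<4$. It follows that
$$
\epsilon^2\langle\|M\|^2_{H^{-1}}\rangle+\epsilon^4\langle\|M\|^2_{L^2}\rangle=o(1). \tag{5.2}
$$

**The coupling.** On each surface consider the Langevin equation
$$
\partial_t\chi=-A\chi+\theta-\gamma\theta K^*M+\sqrt2\,\xi \tag{5.3}
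$$
with space-time white noise $\xi$. At fixed $\epsilon$ the nonlinearity is the gradient of a smooth convex functional. The equation therefore has global solutions and preserves the regularized measure [16]. We start both equations in equilibrium and let the noises agree in $D_\rho$. In $D_{\rho-1}$ the difference $w=\chi-\chi'$ is smooth for $t>0$ and obeys
$$
\partial_tw=-Aw-\gamma\theta K^*(M-M'). \tag{5.4}
$$

We first need a crude bound. Multiply $w$ by a cutoff function equal to one on $D_{\rho-2}$, and use Duhamel's formula over a unit time interval. The initial value and the source terms have $H^{-3/2}$ norms whose moments are bounded by (4.9). The heat semigroup maps $H^{-3/2}$ to $L^2$ with the integrable norm $O(t^{-3/4})$. Thus, for all $t\ge1$,
$$
\Big\langle\int_{D_{\rho-2}}w^2\Big\rangle\le L^C . \tag{5.5}
$$

**The energy inequality.** Let $0\le\eta\le1$ be supported in $D_{\rho-3}$, with $|\nabla\eta|\le1$. Equation (5.4) gives
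$$
\frac12\partial_t\int\eta^2w^2+\frac1{2\pi}\int|\nabla(\eta w)|^2+a\int\eta^2w^2+\gamma\theta\int K(\eta^2w)(M-M')=\frac1{2\pi}\int|\nabla\eta|^2w^2 .
$$
We wish to move $\eta^2$ through $K$. Since $|\eta(y)^2-\eta(x)^2|\le2\epsilon\eta(y)+\epsilon^2$ for $d(x,y)\le\epsilon$, the error is at most
$$
C\epsilon\|\eta w\|_{H^1}\big(\|M\|_{H^{-1}}+\|M'\|_{H^{-1}}\big)+C\epsilon^2\|w\|_{L^2(D_{\rho-2})}\big(\|M\|_{L^2}+\|M'\|_{L^2}\big).
$$
By the inequalities of Young and Poincaré, together with (5.2) and (5.5), its expectation is at most half that of the gradient term, plus $o(1)$.

Let $\mathbb E$ denote the expectation averaged over $1\le t\le1/\epsilon$. Each field still has its equilibrium law under $\mathbb E$, and the time derivative contributes $o(1)$. Introduce the nonnegative density
$$
\mathcal E=|\nabla w|^2+aw^2+\theta\,(Kw)(M-M'),
$$
and write $\mathcal E(D)$ for its integral over $D$. Choosing $\eta=1$ on $D_r$ and $\eta=0$ outside $D_{r+s}$, with $s\ge2$, we arrive at
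$$
\mathbb E\,\mathcal E(D_r)\le\frac C{s^2}\,\mathbb E\int_{D_{r+s}}w^2+o(1). \tag{5.6}
$$

**The reverse inequality.** Put $\ell=\rho^{1/3}$, and let $B$ be a ball of radius $\ell$ with $2B\subset D_{\rho-3}$. If $a\ge1/\ell$, then $w^2\le\ell\,\mathcal E$ directly.

If $a<1/\ell$, the interaction has to replace the mass. Suppose that both fields satisfy the regularized form of (4.12), and let $\Psi(x)=x^2/(1+|x|)$. This function is convex, and $M'=e^{-\gamma Kw}M$ implies
$$
\Psi(Kw)\,M\le C\,(Kw)(M-M').
$$
Let $\mu=K^*(1_BM)/M(B)$. This is a probability measure in $2B$ with $\mathcal N(\mu)\le e^{\mathcal L}$. Jensen's inequality and $M(B)\ge1$ give $\Psi(\mu(w))\le C\mathcal E(B)$. Using (4.4) and $\Psi(x+y)\le2\Psi(x)+2y^2$, we find
$$
\bar w_{2B}^2=(1+|\bar w_{2B}|)\,\Psi(\bar w_{2B})\le\mathcal L\,\mathcal E(2B).
$$
The event on which (4.12) fails contributes $O(L^{-\infty})$ to $\mathbb E\,\bar w_{2B}^2$, by (4.9). Since $\mathcal L\ll\ell$, the Poincaré inequality gives, for either range of $a$,
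$$
\mathbb E\int_{2B}w^2\le\ell^3\,\mathbb E\,\mathcal E(2B)+O(L^{-\infty}). \tag{5.7}
$$

**Iteration.** Sum (5.7) over a cover of $D_r$ with bounded overlap, and use (5.6) with $s=\ell^2$. This yields
$$
\mathbb E\int_{D_r}w^2\le\frac C\ell\,\mathbb E\int_{D_{r+2\ell^2}}w^2+O(L^{-\infty})+o(1).
$$
Because $\rho=\ell^3$, we can iterate this any fixed number of times, starting from $r=\rho/2$. Each step gains a factor $CL^{-\delta/3}$, and (5.5) bounds the last term. Applying (5.6) once more, we obtain
$$
\mathbb E\,\|w\|^2_{H^1(D_3)}\le O(L^{-\infty})+o(1). \tag{5.8}
$$

Letting $\epsilon\to0$ proves the first line of (5.1). For the square we use $Y(f)-Y'(f)=(\chi+\chi')(fw)$, together with (4.9) and (5.8). For the exponential, (3.5) gives $\gamma\theta(m-m')(f)=-\int(u-u')Af$. This completes the proof of (5.1).

The factor $\theta$ in (5.1) does no harm in (3.2), since by (4.9) the interval $\theta<L^{-n}$ contributes $O(L^{C-n})$. Thus the values of $e$ at the centers of the two discs agree up to $O(L^{-\infty})$.

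## 6 Derivative Expansion of the Effective Action

Let $q$ denote either $e(x)$ or the mean field $u(x)$ at $\theta=1$, for $g=L^2h$. We expand $q$ by moving a neighborhood of $x$ to a much smaller torus, on which the deviation from flatness is a small perturbation.

Choose isothermal coordinates centered at $x$, with $h=e^{2\omega(y)}|dy|^2$ and $\omega(0)=0$. Fix a smooth function $\psi$ that equals one for $|y|\le2$ and vanishes for $|y|\ge4$. On the square torus of side $10\rho$ consider the metrics
$$
e^{2\omega_\tau}|dy|^2,\qquad\omega_\tau(y)=\psi(y/\rho)\,\omega(\tau y),\qquad0\le\tau\le1/L, \tag{6.1}
$$
where $L^\delta\le\rho\le4L^\delta$ and $\delta<\frac12$. These metrics have size $\rho$. The one with $\tau=1/L$ shares a disc of radius $\rho$ with $(\Sigma,g)$.

Let $q_\rho(\tau)$ be $e(0)$, respectively $K_ru(0)$ with $r=e^{-\rho}$, computed for (6.1). The $H^{-1}$ norm of $k_r(0,\cdot)$ is $O(\rho^{1/2})$. On $\Sigma$, (4.10) gives $K_ru-u=O(L^{-\infty})$. Section 5 therefore implies, in both cases,
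$$
q=q_\rho(1/L)+O(L^{-\infty}). \tag{6.2}
$$

Express all composite fields and integrals in the flat metric. Up to a field-independent term, the exponent in (3.1) becomes
$$
\theta\chi(e^{2\omega_\tau})-\theta M(e^{\gamma Q\omega_\tau})-\frac a2Y(e^{2\omega_\tau}).
$$
The integral remains convergent under small changes of the three weights, so we may differentiate with respect to $\tau$. The derivatives are connected correlators of the observable with insertions of $\chi$, $\theta M$ and $Y$. The kernels defining the observable are smooth in $\tau$, and their derivatives are again bumps of the same width. A factor $M$ without $\theta$ occurs at most once. Hölder's inequality and (4.9), applied at size $\rho$, give
$$
|\partial_\tau^nq_\rho|\le C_n\rho^{C(n+1)} .
$$

The $n$-th Taylor coefficient $p_{n,\rho}$ at $\tau=0$ is a universal polynomial in the derivatives of $\omega$ at the origin, with $n$ derivatives in total. Given $N$, choose $\delta$ so small that $C(N+2)\delta<\frac12$. Taylor's theorem and (6.2) yield
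$$
q=\sum_{n\le N}p_{n,\rho}L^{-n}+O(L^{-N-1/2}). \tag{6.3}
$$

The left side does not depend on $\rho$, and this forces the coefficients to converge. Subtract (6.3) for $\rho$ and for $\rho'\in[\rho,2\rho]$, with $h$ fixed and $L$ ranging over $[\frac12\rho^{1/\delta},\rho^{1/\delta}]$. The coefficients of a polynomial of fixed degree are bounded by its supremum on an interval. After rescaling the interval, this gives
$$
p_{n,\rho}-p_{n,\rho'}=O\big(\rho^{(n-N-1/2)/\delta}\big).
$$
Summing over dyadic scales shows that $p_{n,\rho}$ tends to a polynomial $p_n$ at the same rate. Hence (6.3) holds with $p_n$ in place of $p_{n,\rho}$.

Since $q$ is intrinsic, $p_n$ is independent of the coordinates and of their orientation. By Weyl's theorem [13] it is an invariant of order $n$, and it vanishes for odd $n$. As $N$ is arbitrary, (3.2) and (3.3) now give
$$
z_1(g)=\sum_{j\le N}\int e_j(g)+O(L^{-2N}),\qquad
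u_g=\sum_{j\le N}u_j(g)+O(L^{-2N-2}). \tag{6.4}
$$
Here $e_j$ and $u_j$ are universal invariants of order $2j$, and the second error is uniform on $\Sigma$.

It remains to take the Legendre transform. Put $\hat g=e^{2\sigma}g$ with $\sigma=\sum_{j\le N}\sigma_j(g)$. We choose invariants $\sigma_j$ of order $2j$ such that
$$
v\equiv-Q\sigma-u_{\hat g}=O(L^{-2N-2}). \tag{6.5}
$$
This is a triangular system. It begins with $\sigma_0=-u_0/Q$, and at order $2n$ the terms $u_j(\hat g)$ with $j\ge1$ contain only $\sigma_0,\dots,\sigma_{n-1}$. The metric $\hat g$ again has size $L$.

By (3.5), both $m(1)$ and $\int|\Delta v|$ are $O(L^2)$. Since $\int|\nabla v|^2\le\sup|v|\int|\Delta v|$, we have $D(v)=O(L^{-2N})$. Equations (2.2) and (2.4) therefore give
$$
\Gamma[0;g]=\mathcal A[\sigma;g]-Q\int e^{2\sigma}J_{\hat g}\,\sigma-z_1(\hat g)+O(L^{-2N}). \tag{6.6}
$$
Each term on the right has an expansion in integrals of invariants of $g$. Up to total derivatives, the only invariants of order 0, 2 and 4 are $1$, $R$ and $R^2$. Together with (2.2) this proves the expansion (1.5).

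To find the sign of $\lambda$, take a constant $\phi$ on a flat torus. There $\Gamma[\phi]\ge QV\phi-z_1$, with equality at $\phi=u/Q$ by (2.4). Dividing by $V$ and letting $L\to\infty$, we see that $\lambda e^{2\phi}-Q\phi$ has its minimum at $u_0/Q$. Hence
$$
2\lambda\,e^{2u_0/Q}=Q, \tag{6.7}
$$
and $\lambda>0$.

## 7 The Crossover between $26-c$ and $25-c$

Consider the flat square torus of side $L$ with $J=1$, so that $m=1/\gamma$. For $p=2\pi n/L$ with $n\ge1$, let $f=\cos px^1$. The inverse propagator of $\phi$ is
$$
\Pi(p^2)=\frac{Q^2}{G(p)},\qquad G(p)=\frac2V\,{\rm Var}\,\chi(f).
$$
Inequality (4.2) bounds $G$ from above. Inequality (2.3), expanded to second order with $J'-J$ and $v$ proportional to $f$, bounds it from below. The two bounds read
$$
Zp^2\le\Pi(p^2)\le Zp^2+\gamma Q^2,\qquad Z=\frac{Q^2}{2\pi}=\frac{25-c}{12\pi}. \tag{7.1}
$$

**Low momenta.** For fixed $n$ we claim that
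$$
\Pi(p^2)=2Q+\frac{26-c}{12\pi}\,p^2+\frac{16\lambda\beta}Q\,p^4+O(L^{-6}). \tag{7.2}
$$
By (6.7), this is the second variation at $\phi=u_0/Q$ of the series (1.5), whose truncation we call $\Gamma_N$. We have to check that the remainder does not contribute to the second variation.

Take $\hat g=e^{2tf}g$ with $|t|\le1$. By (2.1), the source $J_{\hat g}$ corresponds in the flat metric to
$$
J_t=e^{2tf}-Qt\Delta f/2\pi .
$$
By (6.4) its mean field is $Q\phi_t+O(L^{-2N-2})$, where $\phi_t=tf+Q^{-1}\sum_{j\le N}u_j(\hat g)$. The $t$-derivatives at zero are $\dot J=c_1f$ and $\dot\phi=c_2f$, with $c_1\to2$ and $c_2\to1$ as $L\to\infty$.

According to (2.4) and (1.5), $\phi_t$ minimizes $\Gamma_N[\phi]-Q\int J_t\phi$ up to $O(L^{-2N})$ under bounded variations along $f$. The second derivative in that direction is $O(L^2)$, so the first derivative is $O(L^{1-N})$.

Now compare $t=0$ with $t=L^{-N/2}$. The stationarity condition gives $c_2\Gamma_N^{(2)}=Qc_1+O(L^{-N/2})$. Linear response, with its remainder bounded by (4.9), gives $Qc_2=c_1G+O(L^{C-N/2})$. For large $N$ these two relations imply (7.2).

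**Spectral representation.** For $a>0$ the measure $\nu_\theta$ is a massive free field with a local interaction, so it is reflection positive. This property survives the limit $\theta\to1$.

Consider the connected correlator of the averages of $\chi$ over two circles $x^1={\rm const}$ at distance $x\in[0,L]$. A continuous, periodic, reflection positive covariance has the form $\int_0^\infty(e^{-xE}+e^{-(L-x)E})\,d\varrho(E)$ with a positive measure $\varrho$ [17]. After Fourier transformation, $G$ is therefore the restriction to the allowed nonzero momenta of a Stieltjes function of $s=p^2$.

The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [18]. This means that
$$
\Pi(s)=\Pi_0+Zs+\int_0^\infty\frac s{s+t}\,d\tau(t),\qquad\Pi_0\ge0,\quad d\tau\ge0 . \tag{7.3}
$$
The coefficient $Z$ is fixed by (7.1) for $s\to\infty$, which also gives $\Pi_0+\int d\tau\le\gamma Q^2$.

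In particular $\Pi$ is concave. Its slopes between consecutive allowed values of $p^2$ decrease monotonically. The first slope is $(26-c)/12\pi+O(L^{-2})$, and the slopes tend to $(25-c)/12\pi$. The two central charges of [4] thus occur at the two ends of a single exact propagator.

**The $R^2$ coefficient.** Let $s_n=(2\pi n/L)^2$. Comparing the divided differences of (7.2) and (7.3), we find, up to errors $O(L^{-2})$,
$$
\int\frac{t\,d\tau}{(s_2+t)(s_3+t)}=\frac1{12\pi},\qquad
\int\frac{t\,d\tau}{(s_1+t)(s_2+t)(s_3+t)}=-\frac{16\lambda\beta}Q . \tag{7.4}
$$
The first relation is a sum rule for one unit of central charge, similar in form to the spectral $c$-theorem [19]. With the same accuracy,
$$
\int\frac{t\,d\tau}{s_2+t}=\Pi_0+\int d\tau+Zs_2-\Pi(s_2)\le\gamma Q^2-2Q=\frac{\gamma^2Q}2 . \tag{7.5}
$$
Since $s_1<s_3$, the Cauchy–Schwarz inequality bounds the square of the first integral in (7.4) by the product of the second with the integral in (7.5). For $L\to\infty$ this gives $(12\pi)^{-2}\le-8\gamma^2\lambda\beta$, which is (1.6).

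As a check, which is not part of the proof, the formal one-loop approximation is
$$
\frac{\Pi}{Q^2}\approx\frac{p^2}{2\pi}+\gamma-\frac{\gamma^3}4\int_0^1\frac{dx}{1+x(1-x)p^2/2\pi\gamma}.
$$
For $\gamma\to0$ it reproduces the first two terms of (7.2) and gives $\lambda\beta\approx-1/(960\pi^2\gamma^2)$. The bound (1.6) is $5/6$ of this value.

## 8 Conclusion

We have shown that the low momentum effective action of Liouville theory has the form proposed in [4], for all $c<1$ and in every genus. The effective potential is proportional to $e^{2\phi}$, and the kinetic and curvature terms carry the central charge $26-c$. To every order in $1/L$, the remainder is a local functional of $e^{2\phi}g$, with no further dependence on the moduli. The proof rests on the fact that the exponential interaction suppresses the difference of two coupled fields even after the infrared cutoff has been removed.

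The stronger non-renormalization statements do not hold in the continuum theory. The kinetic coefficient at low momenta exceeds its bare value by exactly one unit of central charge. Reflection positivity then forces a nonzero $R^2$ term.

Some questions remain open. We have not obtained $\lambda$, $b$ or $\beta$ in closed form, and we make no claim about the convergence of the series (1.5). The case $c=1$ is not covered, since (4.1) and (5.2) require $\gamma<2$. We have also not treated the gravitationally dressed matter operators considered in [4].

## References

[1] F. David, A. Kupiainen, R. Rhodes, V. Vargas, Commun. Math. Phys. 342 (2016) 869; C. Guillarmou, R. Rhodes, V. Vargas, Publ. Math. IHÉS 130 (2019) 111.

[2] A. Kupiainen, R. Rhodes, V. Vargas, Ann. Math. 191 (2020) 81; C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, Acta Math. 233 (2024) 33.

[3] E. D'Hoker, R. Jackiw, Phys. Rev. D26 (1982) 3517.

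[4] M. Reuter, C. Wetterich, *Quantum Liouville field theory as solution of a flow equation*, hep-th/9605039.

[5] C. Wetterich, Phys. Lett. B301 (1993) 90.

[6] J. Alexandre, A. Kostouki, N. E. Mavromatos, New J. Phys. 10 (2008) 073029.

[7] N. Berestycki, E. Powell, *Gaussian free field and Liouville quantum gravity*, arXiv:2404.16642, chapter 3.

[8] T. Funaki, H. Spohn, Commun. Math. Phys. 185 (1997) 1; M. Gubinelli, M. Hofmanová, N. Rana, arXiv:2305.12017.

[9] A. Zabrodin, P. Wiegmann, hep-th/0601009; F. Ferrari, S. Klevtsov, JHEP 12 (2014) 086; N. Nemkov, S. Klevtsov, arXiv:2011.13911.

[10] S. Klevtsov, X. Ma, G. Marinescu, P. Wiegmann, Commun. Math. Phys. 349 (2017) 819; L. Bourgoin, arXiv:2508.20598.

[11] H. Lacoin, R. Rhodes, V. Vargas, arXiv:1807.01758; N. Barashkov, J. Oikarinen, M. D. Wong, arXiv:2408.16574.

[12] O. Abdelghani, R. Bauerschmidt, T. Bodineau, B. Dagallier, arXiv:2609.28091.

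[13] P. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.

[14] G. Hargé, Probab. Theory Relat. Fields 130 (2004) 415.

[15] M. Talagrand, Geom. Funct. Anal. 6 (1996) 587.

[16] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

[17] A. Klein, L. J. Landau, Pacific J. Math. 94 (1981) 341.

[18] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012, chapters 6 and 7.

[19] A. Cappelli, D. Friedan, J. I. Latorre, Nucl. Phys. B352 (1991) 616.
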